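# Origin and cancellation of multiple-parton-interaction effects in triple-differential Z+jet production at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

**Event generators predict that the nonperturbative corrections to triple-differential Z+jet production rise with the rapidity separation $y^*$ but not with the boost $y_b$, and that dijet production shows no such rise. This article derives that pattern analytically for events composed of superimposed scatterings. For independent scatterings, the cross section with a secondary leading jet is symmetric under $y^*\leftrightarrow y_b$ at any perturbative order, while the primary cross section is not. At leading order we bound the resulting enhancement from below by an exponential in $y^*$. We then construct signed cross sections that equal the conventional one at leading order and whose correction factor for multiple-parton interactions is exactly one. This requires only that the secondary system be symmetric under a half-turn about the beam. We classify all jet observables with this property and show that no jet-dependent event selection has it.**

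## 1 Introduction

Determinations of the strong coupling $\alpha_s$ and of parton distribution functions (PDFs) from LHC data rest on calculations at next-to-next-to-leading order (NNLO) [1]. These describe a single partonic scattering. Hadronisation and multiple-parton interactions (MPI) are supplied afterwards by a nonperturbative (NP) correction factor from Monte Carlo event generators, so any bias in this factor enters the fit.

We consider Z+jet and dijet production as functions of a transverse momentum and of

$$
y_b=\tfrac12|y_1+y_2|,\qquad y^*=\tfrac12|y_1-y_2| . \tag{1}
$$

Here $y_{1,2}$ are the rapidities of the Z boson and the leading jet, or of the two leading jets. Using Herwig7 and Sherpa, Gieseke et al. [2] found that the NP factor for Z+jet production rises with $y^*$ but hardly with $y_b$, and that the rise weakens at higher perturbative order. No such trend appears for dijets. They traced the effect mainly to the factor

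$$
C_{\rm MPI}=\sigma/\sigma_0 , \tag{2}
$$

the ratio of the cross sections with and without MPI. However, they also saw the Underlying Event (UE) activity rise with $y^*$ when MPI were switched off. They concluded that the corrections are not universal and may be partly perturbative.

The CMS Collaboration has since measured this Z+jet cross section with a precision reaching 1.5% and compared it with NP-corrected NNLO predictions [3]. We know of no derivation of the pattern found in Ref. [2], and of no version of the measurement that is free of it.

Several ingredients of our argument are known:

- Z events contain jets from secondary scatterings at appreciable transverse momentum [4,5].
- Double parton scattering gains importance for jets far apart in rapidity [6].
- At leading order (LO), a vector boson far from its recoiling jet is disfavoured, because only quark exchange is available [7]. The PDFs suppress it further [2,3].
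- Uncorrelated scatterings can be reflected in rapidity separately, which underlies the lepton asymmetry proposed for same-sign W pairs [8].
- Projecting momenta on a reference direction removes isotropic backgrounds, as in jet calibration and heavy-ion studies [9].

What is new here is an exact relation between the MPI corrections in different bins, Eq. (6), and a bound on their growth, Eq. (11). We also give triple-differential cross sections that need no MPI correction, Eqs. (16) and (17), and classify all such jet observables, Eq. (18). The results are analytic, and no events were generated.

Section 2 fixes the phase space and the assumptions. The MPI correction is derived for both processes in Sect. 3 and removed in Sect. 4. Section 5 turns to the UE observables, and Sect. 6 concludes. The LO calculation is given in App. A, and App. B examines the half-turn symmetry for correlated partons.

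## 2 Analysis phase space

We adopt the Z+jet selection of Ref. [2]. The Z boson has transverse momentum $p\equiv p_{T,Z}>25$ GeV. A jet is accepted if $p_T>p_0=20$ GeV and $|y|<y_{\max}=2.4$, and the leading jet is the hardest accepted one. Azimuthal angles $\phi$ are measured from the Z direction.

The muons are taken out before jet clustering. References [2,3] instead veto jets in small cones around the muons, which cover at most 2–3% of the acceptance. The symmetry arguments below apply to that choice if the reflected and rotated images of the cones are vetoed too.

An event consists of a primary system $\mathcal H$, containing the Z boson and all radiation from its scattering, and a secondary system $\mathcal S$, containing all other scatterings. The cross section $d\sigma_Z(\mathcal H)$ includes configurations without an accepted jet. Unless LO is specified, it may be computed to any accuracy, with or without parton showers. Inequalities use $d\sigma_Z\ge0$.

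We use three assumptions.

- **(A1) Superposition.** Switching on MPI leaves $d\sigma_Z(\mathcal H)$ unchanged. The jets of the event are those of $\mathcal H$ together with those of $\mathcal S$.
- **(A2) Reflection.** For given $\mathcal H$, the distribution of $\mathcal S$ is invariant under $y\to-y$.
- **(A3) Half-turn.** For given $\mathcal H$, the distribution of $\mathcal S$ is invariant under $\phi\to\phi+\pi$.

Section 3 relies on (A1) and (A2), and Sect. 4 on (A1) and (A3). The number of scatterings is arbitrary.

If $\mathcal S$ is independent of $\mathcal H$, as in the basic eikonal model [10], then (A2) and (A3) follow from the symmetries of a proton–proton collision. Independence is stronger than either, and we say where it is used.

Assumption (A1) neglects colour reconnection and the overlap of the two systems within a jet, which scales with the jet area [11]. The jets of $\mathcal H$ may be taken to include hadronisation and a fixed soft pedestal. These effects are then part of $\sigma_0$, and Eq. (2) is the remaining factor.

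## 3 MPI effects

Let $q$ and $y_j$ be the transverse momentum and rapidity of the leading jet of $\mathcal H$, with $q=p_0$ if there is none. For given $\mathcal H$, let $\rho(q,y)\,dy$ be the probability that the leading jet of $\mathcal S$ has $p_T>q$ and rapidity in $dy$. The probability that no accepted secondary jet exceeds $q$ is then

$$
G(q)=1-\int_{-y_{\max}}^{y_{\max}}dy\,\rho(q,y),\qquad 1-\epsilon\le G(q)\le1 , \tag{3}
$$

where $\epsilon$ is the supremum of $1-G(p_0)$ over $\mathcal H$. In the eikonal model, $\epsilon$ is at most the mean number of accepted secondary jets. That number is $\sigma_{\rm jet}/\sigma_{\rm eff}$, the ratio of the inclusive jet cross section to the effective cross section of double parton scattering [4].

Let $\Theta_\Omega(p,y_Z,y)$ be the indicator function of a bin $\Omega$ in $(p,y_b,y^*)$. The leading jet of an event is either primary or secondary, so (A1) gives $\sigma=V+D$ with

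$$
\begin{aligned}
V(\Omega)&=\int d\sigma_Z\;\Theta_\Omega(p,y_Z,y_j)\,G(q),\\
D(\Omega)&=\int d\sigma_Z\int_{-y_{\max}}^{y_{\max}}dy\;\Theta_\Omega(p,y_Z,y)\,\rho(q,y).
\end{aligned}\tag{4}
$$

Configurations without a primary jet contribute only to $D$. Setting $G=1$ in $V$ returns $\sigma_0$. Hence

$$
C_{\rm MPI}=v+\frac{D}{\sigma_0},\qquad 1-\epsilon\le v\equiv\frac V{\sigma_0}\le1 . \tag{5}
$$

The loss $1-v$ is at most $\epsilon$ in every bin. The gain $D/\sigma_0$ has no such limit, because $D$ is fed by all Z events with the given $p$ and $y_Z$.

By Eq. (1), reversing the sign of the jet rapidity exchanges $y^*$ and $y_b$. Let $T$ be a "tilted" bin, with $y^*>y_b$, and $B$ the "boosted" bin obtained from it by this exchange at the same $p$. The 15 rapidity bins of Refs. [2,3] contain six such mirror pairs. Their indicators obey $\Theta_B(p,y_Z,y)=\Theta_T(p,y_Z,-y)$, and (A2) gives $\rho(q,y)=\rho(q,-y)$. Substituting $y\to-y$ in Eq. (4) therefore yields $D(T)=D(B)$. With Eq. (5) this becomes

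$$
\boxed{\;\frac{C_{\rm MPI}(T)-v(T)}{C_{\rm MPI}(B)-v(B)}=\frac{\sigma_0(B)}{\sigma_0(T)}\equiv\mathcal R\;}\tag{6}
$$

Secondary jets thus add the same cross section to a bin at large $y^*$ as to its mirror bin at large $y_b$. The relative gains differ by the ratio $\mathcal R$, which contains no MPI parameter.

The relation is stable under violations of (A2), such as those caused by longitudinal momentum conservation. If $\rho(q,y)/\rho(q,-y)$ lies between $e^{-\delta}$ and $e^{\delta}$, the same substitution gives Eq. (6) up to a factor in that range.

Below we evaluate $\mathcal R$ at LO on the two axes of the rapidity plane, at the points

$$
T:\ (y_1,y_2)=(a,-a),\qquad B:\ (y_1,y_2)=(a,a). \tag{7}
$$

These have $y^*=a$ and $y_b=a$, respectively. The renormalisation and factorisation scales are taken to depend on the transverse momentum only. For a partonic channel $c$, we write $K_c$ for the ratio $\mathcal R$ with the PDF factors $xf(x)$ left out.

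### 3.1 Dijet production

At LO each scattering produces a balanced pair of jets with transverse momentum $p$, so both leading jets come from the hardest scattering. In the eikonal model, the scatterings at impact parameter $b$ form a Poisson process with intensity $A(b)\,d\sigma_0$, where $\int d^2b\,A=1$. Requiring that no scattering be harder than the observed one gives the familiar factor [10]

$$
C_{\rm MPI}^{\rm dijet}=\int d^2b\;A(b)\,e^{-A(b)\,\sigma_0(p_T>p)} . \tag{8}
$$

It depends on neither $y^*$ nor $y_b$, because a harder scattering replaces the whole pair by another drawn from the dijet cross section.

Beyond LO the two leading jets can come from different scatterings. Reflecting one of those scatterings shows, as above, that this mixed contribution is equal in mirror bins. Its relative size in the two bins is therefore again governed by $\mathcal R$. For gluon scattering, App. A gives

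$$
K_{gg}=\frac{27}{64}\Big(1-\frac1{4\cosh^2a}\Big)^{-3}\le1 . \tag{9}
$$

This matrix element provides no enhancement at large $y^*$ and partly offsets that from the PDFs.

### 3.2 Z+jet production

Here a secondary scattering replaces only one of the two measured objects, and it does so already at LO. For the LO expressions we take an on-shell Z boson and integrate over its decay. Define

$$
m_T=\sqrt{m_Z^2+p^2},\qquad \xi=\frac{p}{m_T+p},\qquad w_\pm=1-\xi+\xi e^{\pm2a}. \tag{10}
$$

In going from $B$ to $T$, the momentum fractions change as $x_1\to w_-x_1$ and $x_2\to w_+x_2$. The squared partonic energy $\hat s$ is multiplied by $w_+w_-$.

Suppose that every $xf(x)$ falls at least as fast as $x^{-\lambda}$ between $x_2$ and $w_+x_2$, and no faster than $x^{-\nu}$ between $w_-x_1$ and $x_1$, with $\lambda,\nu\ge0$. Appendix A shows that, for any mixture of channels,

$$
\mathcal R\;\ge\;\frac{4\xi}{5}\,w_+^{1+\lambda}\,w_-^{1+\nu}\;\ge\;\frac45\,\xi^{2+\lambda}(1-\xi)^{1+\nu}\;e^{2(1+\lambda)a}. \tag{11}
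$$

One factor $e^{2a}$ comes from quark exchange and has no counterpart in Eq. (9). The rest of the exponential comes from the PDFs.

Table 1 lists the exact partonic ratios. If all PDFs follow a common power, $xf\propto x^{-\lambda}$, each ratio is multiplied by $(\hat s_T/\hat s_B)^\lambda$. The total $\mathcal R$ lies between the smallest and the largest channel value.

**Table 1:** Partonic ratios from Eqs. (9) and (A.4). The Z+jet entries are for $p=25$ GeV. The first parton in each label comes from the proton moving towards positive rapidity.

| $a$ | $\hat s_T/\hat s_B$ (Z+jet) | $K_{q\bar q}$ | $K_{qg}$ | $K_{gq}$ | $\hat s_T/\hat s_B$ (dijet) | $K_{gg}$ (dijet) |
|---|---|---|---|---|---|---|
| 0.75 | 1.45 | 1.64 | 0.79 | 3.5 | 1.68 | 0.68 |
| 1.25 | 2.70 | 3.33 | 0.88 | 13.5 | 3.57 | 0.52 |
| 1.75 | 6.15 | 7.74 | 1.38 | 72 | 8.79 | 0.46 |
| 2.25 | 15.6 | 19.5 | 2.92 | 463 | 23.0 | 0.44 |

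For the illustrative value $\lambda=1/2$ and $a=2.25$, the $qg$ channel gives 11.5 and the $q\bar q$ channel 77, against 2.1 for gluon dijets. A gain of 1% at the boosted point then implies more than 11% at the tilted one.

For independent scatterings the LO correction can be written out in full. Let $\mathcal P(y)$ be the normalised rapidity distribution of the recoiling parton at given $p$ and $y_Z$, and $P_{\rm out}$ its probability to lie outside the acceptance. An accepted parton has $q=p$, and otherwise $q=p_0$. Equation (4) becomes

$$
C_{\rm MPI}(p,y_Z,y)=G(p)+\frac{(1-P_{\rm out})\,\rho(p,y)+P_{\rm out}\,\rho(p_0,y)}{\mathcal P(y)} . \tag{12}
$$

For a common power, and neglecting the boundary $x\le1$, $\mathcal P$ depends only on $y-y_Z$. Its value $\mathcal P_0$ at $B$ is then independent of $a$. The gain at $B$ lies between $\rho(p,a)/\mathcal P_0$ and $\rho(p_0,a)/\mathcal P_0$, so there is no kinematic enhancement along the $y_b$ axis. Along the $y^*$ axis the gain is larger by the factor $\mathcal R$.

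The last term of Eq. (12) involves the secondary jet rate at the threshold $p_0$, however hard the Z boson is. Relative to the Z rate, it falls with $p$ only as fast as $P_{\rm out}$.

Equation (6) also governs the dependence on the perturbative order. If a higher order multiplies $\sigma_0$ by $k(\Omega)$, it multiplies the ratio of gains by exactly $k(B)/k(T)$. The trend in $y^*$ therefore weakens whenever the tilted bin receives the larger correction. This is consistent with the very large next-to-leading-order corrections found at high $y^*$ [3].

A factor $C_{\rm MPI}$ thus belongs to the calculation of $\sigma_0$ from which it was derived. The form to use with another calculation is

$$
\sigma=v\,\sigma_0+D . \tag{13}
$$

For independent scatterings its only MPI input is the function $\rho(q,y)$. Process-dependent correction factors are therefore compatible with universal MPI.

## 4 Cancellation of MPI effects

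### 4.1 Signed cross sections

Let $s(\phi)=-\operatorname{sign}(\cos\phi)$. It equals $+1$ in the hemisphere opposite to the Z boson and $-1$ in the hemisphere around it, and it obeys $s(\phi+\pi)=-s(\phi)$.

The smallest change to the existing analysis is to weight each event with the sign $s$ of its leading jet. Call the result $\sigma^-$. A half-turn of $\mathcal S$ preserves the transverse momentum and rapidity of its leading jet and reverses the sign. By (A3) the gain term therefore vanishes, which leaves

$$
\big|\sigma^-(\Omega)-\sigma^-_0(\Omega)\big|=\Big|\int d\sigma_Z\,s(\phi_j)\,\Theta_\Omega\,[1-G(q)]\Big|\le\epsilon\,\sigma_0(\Omega). \tag{14}
$$

The bound involves only the primary cross section in the same bin, so the enhancement by $\mathcal R$ is gone.

The same argument shows that half of $D$ lies in each hemisphere. If $\sigma_{\rm near}$ is the cross section with the leading jet at $|\phi|<\pi/2$, then

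$$
D(\Omega)\le2\,\sigma_{\rm near}(\Omega), \tag{15}
$$

with equality at LO. This limits the gain in each bin using data alone.

The loss term disappears as well if all accepted jets are counted:

$$
\Sigma(\Omega)=\int d\sigma\sum_{{\rm jets}\ j}s(\phi_j)\,\Theta_\Omega(p,y_Z,y_j). \tag{16}
$$

By (A1) the sum splits into a primary and a secondary part. The primary part is the same as without MPI. The secondary part changes sign under a half-turn of $\mathcal S$, so by (A3) its mean is zero for every $\mathcal H$. Hence $\Sigma=\Sigma_0$, that is, **$C_{\rm MPI}=1$ in every bin**. This holds at any perturbative order and for any rate or spectrum of the secondary scatterings.

The neglect of overlap within jets can be avoided too. We define the recoil flow

$$
\Phi(\Omega)=\int d\sigma\sum_{i}\frac{-p_{T,i}\cos\phi_i}{p}\;\Theta_\Omega(p,y_Z,\eta_i), \tag{17}
$$

where $i$ runs over all particles, other than the two muons, with pseudorapidity $|\eta_i|<y_{\max}$. No jet algorithm or threshold appears. The preceding proof now needs (A1) only for particles, not for jets. Secondary jets, the soft pedestal and its fluctuations all cancel in the mean.

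The weight in Eq. (17) is linear in $p_{T,i}$ and otherwise depends on the particle only through its direction, so $\Phi$ is infrared and collinear safe. By momentum conservation, the weights sum to one in each event if all pseudorapidities are included.

At LO there is a single parton, with $\phi=\pi$ and $p_T=p$. Without MPI, $\sigma^-$, $\Sigma$ and $\Phi$ then all equal the conventional cross section, so they have the same LO sensitivity to $\alpha_s$ and the PDFs. At higher orders they are different observables. They can be computed with the existing Z+jet calculations [1] by changing the measurement function.

### 4.2 Uniqueness

One might hope to achieve the same with a cut on the azimuth or on the momentum balance, and so avoid negative weights. We now show that this is impossible.

Let $O(J)$ be any real function of the muon momenta and of the finite unordered list $J$ of accepted jets. We call it MPI-free if $\int d\sigma\,O$ is unchanged by MPI for every primary distribution and every secondary distribution obeying (A1) and (A3). Write $\bar j$ for the jet $j$ after a half-turn. Then $O$ is MPI-free if and only if

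$$
O(J)=c+\sum_{j\in J}u(j),\qquad u(\bar j)=-u(j), \tag{18}
$$

where $c$ and $u$ may depend on the muon momenta.

Sufficiency follows as for Eq. (16). For necessity, fix the muons and the primary jets $J$, and define $\Delta_jO(J)=O(J,j)-O(J)$.

First let $\mathcal S$ be the single jet $j$ or $\bar j$, with equal probability. This obeys (A3), so

$$
O(J,j)+O(J,\bar j)=2\,O(J). \tag{19}
$$

In other words, $\Delta_{\bar j}O=-\Delta_jO$ for every $J$.

Next let $\mathcal S$ be the pair $(j,k)$ or $(\bar j,\bar k)$, with equal probability. We expand

$$
O(J,j,k)=(1+\Delta_j+\Delta_k+\Delta_j\Delta_k)\,O(J)
$$

and add the same expression for $(\bar j,\bar k)$. By Eq. (19) the first differences cancel. The difference operators commute, so applying Eq. (19) twice shows that the two second differences are equal. The total must be $2O(J)$, which gives $\Delta_j\Delta_kO(J)=0$.

Thus $\Delta_jO(J)$ does not change when a jet is added to $J$, and it equals $u(j)\equiv\Delta_jO(\emptyset)$. Adding the jets one at a time yields Eq. (18).

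An event selection takes only the values 0 and 1. For such a function, Eq. (19) forces $O(J,j)=O(J)$, so an MPI-free selection cannot depend on the jets at all. Cuts can reduce the correction, but only signed sums remove it for all models of this class.

## 5 Underlying Event analysis

Let $U$ be the scalar sum of transverse momenta in the transverse region, $\pi/3<|\phi|\le2\pi/3$, within a symmetric rapidity acceptance. Splitting the events as in Eq. (4) gives

$$
\langle U\rangle=\frac V\sigma\,\langle U\rangle_V+\frac D\sigma\,\langle U\rangle_D . \tag{20}
$$

Reflecting $\mathcal S$ does not change $U$. The substitution that led to Eq. (6) therefore shows that $\langle U\rangle_D$ is the same in mirror bins, whereas its weight $D/\sigma$ is not. A triple-differential UE measurement can thus depend on $y^*$ even when the secondary scatterings are independent of the primary one.

A dependence on $y^*$ is also expected without MPI. The transverse region is empty at LO and is first populated by Z+2 partons. Suppose that the leading jet moves far in rapidity from the boson and the other parton. The squared amplitude with gluon exchange then tends to $4\hat s^2/\hat t^{\,2}$ times two positive impact factors that do not depend on the separation. This is Eq. (3.31) of Ref. [7], written there for a W boson; for a Z boson only the mass and couplings change.

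The partonic weight $|\mathcal M|^2/\hat s^2$ of such events therefore tends to a non-zero constant, whereas the LO weight in Eq. (A.3) falls as $1/\hat s\propto e^{-2y^*}$. All contributions to $U$ are non-negative. We thus obtain a lower bound by keeping a fixed patch of phase space in which the second parton lies in the transverse region and is softer than the leading jet.

Apart from PDF factors, the first non-vanishing order of $\langle U\rangle$ consequently grows at least as $\alpha_se^{2y^*}$ at large $y^*$. This expansion fails once two-parton events dominate the bin, and we have not calculated that regime.

The two observations of Ref. [2] are therefore compatible. Both $D/\sigma_0$ and $\langle U\rangle$ divide a contribution that is not suppressed by quark exchange by a cross section that is. The rise of $\langle U\rangle$ without MPI is no evidence against secondary jets as the source of the rise in $C_{\rm MPI}$.

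## 6 Summary and outlook

For superimposed, reflection-symmetric scatterings, secondary leading jets add equal cross sections to bins related by $y^*\leftrightarrow y_b$. The ratio of the relative gains is fixed by the primary cross section alone. At LO it is bounded below by an exponential in $y^*$ for Z+jet production, while the dijet correction is independent of both rapidity variables. The same relation determines how the trend changes with the perturbative order. The qualitative pattern seen in event generators thus follows without any process dependence of the MPI.

Given the half-turn symmetry, the correction can be removed altogether. The signed jet sum and the recoil flow have $C_{\rm MPI}=1$ and reduce to the conventional cross section at LO. Up to a jet-independent term, odd-weighted sums are the only jet observables that are free of MPI in this sense.

We have not determined what share of the generator corrections comes from secondary jets and what share from overlap or colour reconnection. Equation (6) offers a test of this that has no free parameters once $v$ is extracted from the generator. Hadronisation and colour-reconnection corrections remain for the signed cross sections and still have to be estimated.

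As a first experimental step, we suggest publishing the Z+jet cross section separately for the two azimuthal hemispheres of the leading jet. This would bound the secondary-jet contribution in every bin through Eq. (15), and the difference of the two would be free of its enhancement at large $y^*$.

## A Leading-order cross sections

For a $2\to2$ process,

$$
\frac{d\sigma_0}{dp^2\,dy_1\,dy_2}=\sum_{i,k}x_1f_i(x_1)\,x_2f_k(x_2)\,\frac{\overline{|\mathcal M_{ik}|^2}}{16\pi\hat s^2}. \tag{A.1}
$$

The matrix elements below are standard [12].

For $gg\to gg$, $\overline{|\mathcal M|^2}$ is proportional to

$$
3-\frac{\hat t\hat u}{\hat s^2}-\frac{\hat s\hat u}{\hat t^2}-\frac{\hat s\hat t}{\hat u^2}=\frac{\hat s^2}{p^4}\Big(1-\frac{p^2}{\hat s}\Big)^3 .
$$

Inserting $\hat s=4p^2\cosh^2y^*$ gives Eq. (9).

For Z+jet production, $x_{1,2}\sqrt s=m_Te^{\pm y_Z}+pe^{\pm y}$. We introduce $z_{1,2}=pe^{\pm y}/(x_{1,2}\sqrt s)$, in terms of which

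$$
\hat t=-z_2\hat s,\qquad \hat u=-z_1\hat s,\qquad p^2=z_1z_2\hat s,\qquad m_Z^2=(1-z_1-z_2)\hat s .
$$

Up to couplings and colour factors, the squared amplitudes for $q\bar q\to Zg$ and $qg\to Zq$ are

$$
\frac{(\hat t-m_Z^2)^2+(\hat u-m_Z^2)^2}{\hat t\hat u}
\qquad\text{and}\qquad
\frac{(\hat s-m_Z^2)^2+(\hat u-m_Z^2)^2}{-\hat s\hat u}.
$$

The $gq$ channel follows from $\hat t\leftrightarrow\hat u$. Each expression equals $h_c\,\hat s/p^2$, with

$$
\begin{aligned}
h_{q\bar q}&=(1-z_1)^2+(1-z_2)^2,\\
h_{qg}&=z_2\big[(1-z_2)^2+(z_1+z_2)^2\big],\\
h_{gq}&=z_1\big[(1-z_1)^2+(z_1+z_2)^2\big].
\end{aligned}\tag{A.2}
$$

It follows that

$$
\frac{d\sigma_0}{dp\,dy_Z\,dy}=\frac{\alpha_s}{p\,\hat s}\sum_cL_c(x_1,x_2)\,h_c(z_1,z_2), \tag{A.3}
$$

where each $L_c$ is a sum of products $x_1f_i(x_1)\,x_2f_k(x_2)$ with positive constant coefficients.

At the point $B$ of Eq. (7), $z_1=z_2=\xi$. At $T$, $z_1=\xi e^{-2a}/w_-$ and $z_2=\xi e^{2a}/w_+\ge\xi$. Hence

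$$
K_c=w_+w_-\,\frac{h_c(\xi,\xi)}{h_c\big(\xi e^{-2a}/w_-,\ \xi e^{2a}/w_+\big)} . \tag{A.4}
$$

We now show that $h_c(B)/h_c(T)\ge4\xi/5$ in every channel.

- For $qg$ and $gq$, $h_c(B)=\xi[(1-\xi)^2+4\xi^2]\ge4\xi/5$, since the bracket has its minimum at $\xi=1/5$. Because $z_1+z_2<1$, we also have $h_c(T)\le z[(1-z)^2+1]$, with $z=z_2$ or $z_1$. This function increases on $[0,1]$ and equals 1 at $z=1$, so $h_c(T)\le1$.
- For $q\bar q$, $h_c(B)=2(1-\xi)^2$ and $h_c(T)\le1+(1-\xi)^2$. Since $\xi<1/2$, their ratio exceeds $2/5$, which in turn exceeds $4\xi/5$.

The conditions on the PDFs in Sect. 3.2 give $L_c(B)\ge w_+^{\lambda}w_-^{\nu}L_c(T)$. Each term of Eq. (A.3) at $B$ is therefore at least $(4\xi/5)\,w_+^{1+\lambda}w_-^{1+\nu}$ times the same term at $T$. Summing over channels proves the first inequality of Eq. (11). The second follows from $w_+\ge\xi e^{2a}$ and $w_-\ge1-\xi$.

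## B Half-turn symmetry for correlated partons

Spin correlations make the relative azimuth of two scatterings non-uniform. A known example is the $\cos2\phi$ modulation in double Drell–Yan production [13]. Full azimuthal isotropy of $\mathcal S$ would therefore be too strong an assumption. The weaker condition (A3) does hold for the colour-uncorrelated, flavour-diagonal terms of the collinear factorisation formula for double parton scattering [13], for arbitrary double parton distributions and massless quarks.

In that formula the secondary scattering enters through a matrix in the helicities of its two incoming partons, summed over final-state helicities. Let $\delta_1$ and $\delta_2$ be the differences between the incoming helicities in the amplitude and in its conjugate. Rotating the secondary final state by an angle $\varphi$ about the beam multiplies the corresponding matrix element by $e^{i(\delta_1-\delta_2)\varphi}$.

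For a gluon, $\delta_i$ is $0$ or $\pm2$. For a quark or antiquark it is $0$ or $\pm1$, and chirality conservation requires the $\delta_i$ of the incoming fermions to sum to zero. A single incoming fermion thus has $\delta_i=0$, and two incoming fermions have $\delta_1-\delta_2=2\delta_1$. In all cases $\delta_1-\delta_2$ is even, so the phase equals one at $\varphi=\pi$.

Within this formula, the cancellations of Sect. 4 therefore survive correlations in momentum fraction, flavour, spin and transverse position. The argument does not cover colour-correlated or interference terms [14], nor colour reconnection.
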